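# Lieb Mode in a Harmonic Waveguide beyond the One-Dimensional Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest energy at fixed axial momentum of the three-dimensional Gross-Pitaevskii equation in a cylindrical harmonic trap, with no ansatz for the wavefunction. For weak interactions we prove that there is exactly one solitary wave at each subsonic velocity and that it is the unique lowest state at its momentum. Its dispersion relation is strictly concave and ends with zero group velocity. We obtain this relation in closed form through second order in the coupling, uniformly in the momentum. We also prove upper and lower bounds that hold in an explicit range of intermediate couplings.

---

An elongated Bose-Einstein condensate carries both sound waves and solitary waves. In one dimension these correspond to the two branches of excitations found by Lieb [1], the lower of which reduces at weak coupling to the dispersion relation of the dark soliton [2].

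Jackson and Kavoulakis [3] calculated this lower branch for a cylindrical harmonic trap by reducing the problem to one dimension. Let $\sigma_0$ be the number of atoms per unit length, $a>0$ the scattering length, and $\lambda=2\sigma_0a$. Their weak-coupling result is

$$
{\cal P}=\hbar\sigma_0(\pi-2\theta-\sin2\theta),\qquad {\cal E}=\tfrac43\hbar\sigma_0c_0\cos^3\theta, \tag{1}
$$

where $0\le\theta\le\pi/2$ and $mc_0^2=\lambda\hbar\omega_\perp$.

The three-dimensional problem has since been studied numerically, and at strong coupling solitonic vortices lie below the soliton [4]. Muryshev *et al.* [5] derived the first correction to the one-dimensional equation, a quintic term. Approximate equations for the whole crossover were proposed in Refs. [6–8].

Dark solitons have been proved to minimize the energy at fixed momentum on the line [9] and in narrow periodic channels [10], where the flat one-dimensional soliton is an exact solution. The recent construction of moving solitonic vortices in a strip [11] starts from the same fact, and leaves harmonic traps as a more delicate case. In a trap the transverse profile changes along the wave and the soliton is not known explicitly.

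Here we treat the trapped problem itself and prove three results.

(i) There is a $\lambda_0>0$ such that, for $\lambda<\lambda_0$, exactly one solitary wave exists at each velocity below the sound velocity $c_s$, up to translation and phase. It is the only state of lowest energy at its momentum. The energy is strictly concave in ${\cal P}$, with slope $c_s$ at ${\cal P}=0$ and slope zero at ${\cal P}=\pi\hbar\sigma_0$.

(ii) With $\theta$ defined by the first of Eqs. (1), this energy is

$$
{\cal E}=\tfrac43\hbar\sigma_0c_s\cos^3\theta\,\big[1+(0.1151\lambda-0.1384\lambda^2)\cos^2\theta+0.0386\lambda^2\cos^4\theta+O(\lambda^3\cos^2\theta)\big]. \tag{2}
$$

The exact coefficients are given in Eq. (20).

(iii) For all $\lambda\le\sqrt3/2$ and all momenta, the lowest energy obeys the two-sided bound (25).

*Model.* We set $\hbar=m=\omega_\perp=1$ and write the order parameter as $(4\pi a)^{-1/2}e^{-i\mu t}u$. Transverse integrals $\int_\perp$ are taken with the measure $d^2r/2\pi$, and $\langle u,v\rangle={\rm Re}\int_\perp\bar uv$. Then $s=\|u\|^2$ is $2a$ times the line density. We also put $E=2a{\cal E}$ and $P=2a{\cal P}$.

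Let $h=(-\nabla_\perp^2+r^2)/2$, and let $e(s)$ be the minimum of $\langle u,hu\rangle+\frac12\int_\perp|u|^4$ at fixed $s$. The minimizer $\phi_s$ is unique up to a phase, positive and radially decreasing [12]. The background is $\phi=\phi_\lambda$, with $\mu=e'(\lambda)$ and $c_s^2=\lambda e''(\lambda)$. Define $L_-=h+\phi^2-\mu$ and $L_+=L_-+2\phi^2$. The excitation energy is

$$
E=\int\Big[\tfrac12\|u'\|^2+W(u)\Big]dz,\qquad W=\langle u,L_-u\rangle+\tfrac12\int_\perp(|u|^2-\phi^2)^2, \tag{3}
$$

where a prime on $u$ denotes $\partial_z$.

Write $u=f\phi+w$ with $\int_\perp\phi w=0$. The operator $L_-$ has a gap above its null vector $\phi$, and $(|u|^2-\phi^2)^2\ge\phi^2(|u|-\phi)^2$. Hence $W$ is bounded below by a constant times the squared distance of $u$ from the circle $\Gamma=\{e^{i\alpha}\phi\}$, measured in the norm $\langle u,hu\rangle^{1/2}$. Near $\Gamma$ it is bounded above in the same way.

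Finite energy thus implies $|f|\to1$ as $|z|\to\infty$. The momentum is

$$
P=\int\big[\langle iu,u'\rangle-\lambda\alpha'\big]dz\pmod{2\pi\lambda}, \tag{4}
$$

where $\alpha(z)$ is any function equal to $\arg f$ at large $|z|$. This is the momentum of Ref. [3], in the form of Refs. [9,10]. Near $\Gamma$, with $\alpha=\arg f$, the integrand is bounded by a constant times the energy density.

We define the Lieb mode $E_L(P)$ as the infimum of $E$ over all states of momentum $P$. A solitary wave of velocity $c$ is a solution with $0<E<\infty$ of $\delta E=c\,\delta P$, that is,

$$
-\tfrac12u''+icu'+(h-\mu+|u|^2)u=0. \tag{5}
$$

*Weak-coupling limit.* Following Kirchgässner [13], we regard $z$ as an evolution variable. Let $c^2\le2\lambda$, which includes all subsonic velocities for small $\lambda$. With $u=e^{icz}U$ and $\nu=\mu-1+c^2/2=O(\lambda)$,

$$
U''=2(h-1-\nu+|U|^2)U. \tag{6}
$$

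Put $K=\|U'\|^2$ and $V=\langle U,(h-1)U\rangle+\frac12\int_\perp|U|^4$. Two quantities are independent of $z$, and finite energy fixes their values:

$$
J=\langle iU,U'\rangle=-c\lambda,\qquad H=\tfrac12K-V+\nu s=c^2\lambda+\tfrac12\int_\perp\phi^4. \tag{7}
$$

We first show that every solitary wave is small. By Kato's inequality, $v=(|U|-\sqrt{1+\nu})_+$ satisfies $\nabla^2v\ge2v^3$ in all of space, which forces $v=0$ [14]. Next,

$$
\tfrac14s''\ge\langle U,(h-1)U\rangle+\int_\perp|U|^4-\nu s.
$$

Let $\chi_0=\sqrt2e^{-r^2/2}$ and $A=\int_\perp\chi_0U$. At a maximum of $s$ we obtain $\|U-A\chi_0\|^2\le\nu s$, so that $|A|^2\ge s/2$. We also obtain $\nu s\ge\int_\perp|U|^4\ge{\rm const}\,|A|^4$. Thus $s\le C\lambda$ everywhere. Finally, Eq. (6) gives

$$
U(z)=\int(2h)^{-1/2}e^{-\sqrt{2h}\,|z-z'|}(1+\nu-|U|^2)U\,dz'.
$$

Since $|U|$ is bounded, one use of this formula gives $\|h^{1/2}U\|\le C\sqrt\lambda$, and a second gives $\|hU\|+\|h^{1/2}U'\|\le C\sqrt\lambda$.

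We now use the center manifold theorem [15]. It concerns an evolution equation in a Hilbert space with a smooth nonlinearity. The linear part must have finitely many imaginary eigenvalues of finite multiplicity, separated by a gap from the rest of the spectrum, and a resolvent decaying as $1/|k|$ at large imaginary $ik$. All solutions that remain small then lie on a locally invariant $C^n$ graph over the central subspace, for any prescribed $n$. The graph is $C^n$ in the parameters and inherits the isometric symmetries and the reversibility of the equation.

These hypotheses hold for $(U,U')$ in $D(h^{1/2})\times L^2$. At $\nu=0$ the linear part is diagonal in the oscillator basis, with nonzero eigenvalues $\pm\sqrt{2n}$, $n\ge1$, and its central subspace is $(A\chi_0,B\chi_0)$ with $A,B\in\mathbb C$. Every solitary wave, and also the background $U=e^{-icz}\phi$, therefore lies on the manifold

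$$
U=A\chi_0+\Phi(A,B,\nu),\qquad U'=B\chi_0+\Phi_1(A,B,\nu). \tag{8}
$$

The functions $\Phi$ and $\Phi_1$ are axisymmetric. They are at least cubic in $(A,B)$, because the nonlinearity is cubic and the central subspace is invariant under the linear equation for every $\nu$. Below, "smooth" means $C^n$ with $n$ as large as required.

The symmetries are phase rotation, complex conjugation and the reflection $B\to-B$. Their invariant polynomials are generated by $|A|^2$, $|B|^2$ and $({\rm Im}\,\bar AB)^2$. For a compact group, every sufficiently differentiable invariant is a $C^n$ function of such generators [16].

To lowest order the generators equal $s$, $K$ and $J^2$, which may therefore replace them. Then $V$ and $Q=(s'/2)^2$ are smooth functions of $(s,K,J^2,\nu)$, with

$$
V=\tfrac12s^2+O_6,\qquad Q=sK-J^2+O_8,
$$

where $O_n$ denotes terms of degree at least $n$ in $(A,B)$. Solving the definition of $H$ for $K$, we find on the whole manifold

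$$
s'^2=F(s;H,J^2,\nu),\qquad s''=\tfrac12\partial_sF. \tag{9}
$$

The second equation follows from the first on the dense set $s'\ne0$, and elsewhere by continuity.

Now insert the values (7), and put $s=\lambda x$ and $c^2=\lambda y$. We get

$$
K=\lambda^2[(1-x)^2+y(2-x)+O(\lambda)],\qquad F=4\lambda^3[(1-x)^2(x-y)+O(\lambda)].
$$

Here and in Eqs. (10)–(12), $O(\lambda)$ stands for $\lambda$ times a smooth function. The background has constant $s=\lambda$, so by Eq. (9) the double zero of $F$ at $x=1$ is exact. Hence

$$
F=4\lambda^3(1-x)^2(x-x_1)[1+O(\lambda)],\qquad x_1=y+O(\lambda). \tag{10}
$$

Two values of $x_1$ are known exactly. First, the symmetries force $\Phi=0$ at $A=0$. The manifold thus contains a point with $U=0$ and $K=2H$, and so $x_1=0$ at $c=0$.

Second, consider the uniform flows $U=e^{iJz/s}\phi_s$ at fixed $J$. They have $\nu=e'(s)-1+J^2/2s^2$ and $dH/ds=s\,d\nu/ds$. Both derivatives vanish at $s=\lambda$ when $c=c_s$. Differentiating $\partial_sF=0$ along this family gives $\partial_s^2F=0$, and so $x_1=1$ at $c=c_s$. Since $x_1$ increases with $y$, we have $0\le x_1<1$ for $|c|<c_s$.

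Points with $A$ real and $B$ imaginary have $s'=0$, by symmetry, and realize all small $s\ge0$ and $K>0$. Choose such a point with $s=\lambda x_1$ and with the value of $K$ found above. Because $\partial Q/\partial J^2\approx-1$, the condition $Q=0$ forces $J^2$, and then $H$, to take the values (7). The sign of $B$ sets that of $J$. By Eqs. (9) and (10), $s$ rises exponentially to $\lambda$ in both directions along the orbit through this point.

Conversely, a solitary wave has $s\to\lambda$ at both ends. It cannot have $s\equiv\lambda$, which would give $u'=0$, and it has no maximum above $\lambda$, where $F>0$. It therefore has a minimum $\lambda x_1$, at which $s$, $K$ and $J$ fix $(A,B)$ up to a phase. There is thus exactly one candidate for each $|c|<c_s$, and we show next that its energy is finite.

*Energy and momentum of the solitary wave.* Equation (7) implies

$$
2W=\|u'\|^2=K-2c^2\lambda+c^2s\equiv T(s).
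$$

Near the background, $s$, $s'$, $J$ and the phase are coordinates on the manifold, and $s'=O(\lambda-s)$ along the orbit. Thus $\|u'\|=O(\lambda-s)$, and $T=\lambda^2(1-x)^2[1+O(\lambda)]$.

Put $c=c_s\sin\vartheta$, so that $1-x_1=\cos^2\vartheta\,[1+O(\lambda)]$. The substitution $x=x_1+(1-x_1)t$ in $E=2\int T\,ds/\sqrt F$ gives

$$
E=\tfrac43\lambda c_s\cos^3\vartheta\,[1+O(\lambda)], \tag{11}
$$

where the bracket is smooth in $(\cos^2\vartheta,\lambda)$ up to the end points.

The profiles depend smoothly on $c$ and approach $\Gamma$ exponentially, together with their $c$ derivatives. Equation (5) therefore gives $dE=c\,dP$, and

$$
dP/d\vartheta=-4\lambda\cos^2\vartheta\,[1+O(\lambda)]<0. \tag{12}
$$

As $c\to c_s$ the wave approaches $\Gamma$ uniformly, so $P=O(E)\to0$. At $c=0$ it is odd in $z$ and real up to a constant phase, so $P\equiv\pi\lambda$ modulo $2\pi\lambda$. By Eq. (12) the total variation of $P$ is $\lambda[\pi+O(\lambda)]$, and it must then be exactly $\pi\lambda$.

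Let $G(P)$ be the energy along this branch, extended evenly and with period $2\pi\lambda$. On $[0,2\pi\lambda]$ it is $C^1$ and strictly concave, with $G'(0)=c_s$ and $G'(\pi\lambda)=0$. In particular, $G(P)\le c_s|P|$ and $G(P_1+P_2)\le G(P_1)+G(P_2)$.

*Bogoliubov modes.* To identify $G$ with $E_L$, we must show that small oscillations cannot carry momentum more cheaply than sound. Write $u=e^{i\alpha}(\phi+v)$, with $\alpha=\arg f$ and $v=v_1+iv_2$, so that $\langle\phi,v_2\rangle=0$. The quadratic parts of $E$ and $P$ are

$$
\begin{aligned}
E_2&=\int\big[\tfrac12\|v'\|^2+\tfrac12\lambda\alpha'^2+\langle v_1,L_+v_1\rangle+\langle v_2,L_-v_2\rangle\big]dz,\\
P_2&=2\int\big[\alpha'\langle\phi,v_1\rangle-\langle v_1',v_2\rangle\big]dz.
\end{aligned} \tag{13}
$$

From $L_+\partial_\lambda\phi=e''\phi$ we have $\langle\phi,L_+^{-1}\phi\rangle=\lambda/2c_s^2$. The Schwarz inequality then gives

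$$
2c_s|\alpha'\langle\phi,v_1\rangle|\le\tfrac12\lambda\alpha'^2+\langle v_1,L_+v_1\rangle,\qquad
2c_s|\langle v_1',v_2\rangle|\le\tfrac12\|v_1'\|^2+2c_s^2\|v_2\|^2.
$$

On functions orthogonal to $\phi$ we have $L_-\ge2-\mu$, which exceeds $2c_s^2$ for small $\lambda$. Hence $E_2\ge c_s|P_2|$.

Suppose that $\|v(z)\|\le\epsilon$ for all $z$. The quartic terms in $E$ are positive. The cubic terms in $E$ and $P$ are at most $C\epsilon E_2$, since $\int_\perp\phi|v|^3\le C\|v\|\langle v,hv\rangle$. Thus for every $c<c_s$ there is an $\epsilon>0$ such that

$$
\sup_z\|v(z)\|\le\epsilon\quad\Longrightarrow\quad E\ge c|P|. \tag{14}
$$

*Lowest energy at fixed momentum.* We apply concentration compactness [17] to a ratio. Let $\kappa=\inf E[u]/G(P[u])$, taken over states with $P\not\equiv0$, and suppose that $\kappa<1$.

A minimizing sequence $u_n$ has bounded energy. By Eq. (14), each $u_n$ is, for large $n$, at least a fixed distance from $\Gamma$ at some point, which we translate to $z=0$. Since $h$ has compact resolvent, a subsequence converges on bounded intervals, weakly in the energy norm and uniformly in the norm $\|\cdot\|$. Its limit $u$ has $0<E[u]<\infty$.

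Fix $\epsilon'>0$. After passing to a further subsequence, we can choose two unit intervals, one on each side of the origin and as distant as we wish, on which every $u_n$ has energy below $\epsilon'$. On each of them $u_n$ is within $O(\sqrt{\epsilon'})$ of a point of $\Gamma$. Interpolating linearly to these points splits $u_n$ into three states and changes the total energy and momentum by $O(\epsilon')$.

The two outer states satisfy $E\ge\kappa G(P)$. As $G$ is subadditive and Lipschitz, the middle state satisfies $E-\kappa G(P)\le O(\epsilon')+o(1)$. Its momentum converges as $n\to\infty$, and its energy is lower semicontinuous. Letting $\epsilon'\to0$ while the intervals recede, we obtain $E[u]\le\kappa G(P[u])$.

It follows that $P[u]\not\equiv0$ and that $u$ minimizes $E-\kappa G(P)$. It therefore solves Eq. (5) with the subsonic velocity $c=\kappa G'(P)$. By uniqueness it lies on the branch constructed above, where $E=G(P)$. This contradicts $\kappa<1$, and so $E_L=G$.

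Any state with $E=G(P)>0$ minimizes $E-G(P)$, so it solves Eq. (5) with $c=G'(P)$. This completes the proof of (i).

*Dispersion relation to second order.* The radial oscillator states $\chi_n=\sqrt2e^{-r^2/2}L_n(r^2)$ have energies $2n+1$ and overlaps $\int_\perp\chi_0^2\chi_k\chi_n=2^{-k-n}\binom{k+n}{n}$. First-order perturbation theory gives

$$
\phi_s=\sqrt s\,[\chi_0-s\zeta+O(s^2)],\qquad \zeta=\sum_{n\ge1}\frac{2^{-n}}{2n}\chi_n .
$$

Inserting the normalized first-order state into the energy yields

$$
e(s)=s+\tfrac12s^2-\beta_1s^3+\beta_2s^4+O(s^5), \tag{15}
$$

with $\beta_1=\int_\perp\chi_0^3\zeta$ and $\beta_2=3\int_\perp\chi_0^2\zeta^2-\|\zeta\|^2$.

The double series in $\beta_2$ is summed by grouping terms with equal $N=k+n$ and using $\sum_{n=1}^N\binom Nn/n=\sum_{n=1}^N(2^n-1)/n$. The result is

$$
\sum_{k,n\ge1}\binom{k+n}{n}\frac{t^{k+n}}{kn}=2\,{\rm Li}_2\Big(\frac t{1-t}\Big)-2\,{\rm Li}_2(t),
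$$

which we need at $t=1/4$. With $D=4\|\zeta\|^2$,

$$
\beta_1=\tfrac12\ln\tfrac43,\qquad \beta_2=\tfrac32{\rm Li}_2(\tfrac13)-\tfrac74{\rm Li}_2(\tfrac14),\qquad D={\rm Li}_2(\tfrac14). \tag{16}
$$

Their values are $0.14384$, $0.08093$ and $0.26765$.

On the solitary wave $A=O(\lambda^{1/2})$ and $B=O(\lambda)$, and each $z$ derivative supplies a factor $\lambda^{1/2}$. The Taylor expansion of Eq. (8), fixed by Eq. (6), is therefore

$$
\begin{aligned}
U&=A(\chi_0-|A|^2\zeta)+O(\lambda^{5/2}),\\
U'&=B(\chi_0-|A|^2\zeta)-(|A|^2)'A\zeta+O(\lambda^3).
\end{aligned}
$$

Up to a phase, $U$ differs by $O(\lambda^{5/2})$ from the constrained minimizer $\phi_s$. Hence $W=W_0(s)+O(\lambda^5)$, where $W_0=e(s)-e(\lambda)-\mu(s-\lambda)$.

Moreover, $sK-J^2-s'^2/4$ equals $s$ times the squared norm of the part of $U'$ orthogonal to $U$ and $iU$. At fixed $x>0$ this is $Ds^2s'^2/4+O(\lambda^6)$. Since $sK-J^2=2sW-c^2(s-\lambda)^2$, we obtain

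$$
(1+Ds^2)\,s'^2=8sW_0-4c^2(s-\lambda)^2+O(\lambda^6). \tag{17}
$$

This identifies the Taylor coefficients of $F/\lambda^3$ and $T/\lambda^2$ through order $\lambda^2$ for $0<y<x<1$. By smoothness it determines the bracket in Eq. (11), and its derivatives with respect to $\vartheta$, with a uniform error $O(\lambda^3)$.

Put $\eta=1-x$ and $2W_0=\lambda c_s^2\eta^2\gamma$. By Eq. (15), to this accuracy $\gamma=1+\gamma_1\eta+\gamma_2\eta^2$, with

$$
\gamma_1=2\beta_1\lambda+(12\beta_1^2-8\beta_2)\lambda^2,\qquad\gamma_2=2\beta_2\lambda^2 .
$$

In terms of $\xi=1-x\gamma$, the energy integral becomes

$$
E=\lambda c_s\int_0^{\cos^2\vartheta}\frac{\Omega(\xi)\,d\xi}{\sqrt{\cos^2\vartheta-\xi}},\qquad\Omega=\eta\gamma\sqrt{1+D\lambda^2x^2}\,\frac{d\eta}{d\xi}. \tag{18}
$$

Inversion gives $\eta=\xi+\xi(1-\xi)[\gamma_1+\gamma_2\xi+\gamma_1^2(1-2\xi)]$. Hence $\Omega=\Omega_1\xi+\Omega_2\xi^2+\Omega_3\xi^3$, with

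$$
\Omega_1=1+2\gamma_1+3\gamma_1^2+\tfrac12D\lambda^2,\qquad\Omega_3=6\gamma_1^2-3\gamma_2+\tfrac12D\lambda^2,
$$

and $\Omega_1+\Omega_2+\Omega_3=1$. Integrating Eq. (18) and $dP=dE/c$, we find

$$
\begin{aligned}
\frac E{\lambda c_s}&=\tfrac43\cos^3\vartheta+\varepsilon,&
\varepsilon&=\tfrac43\cos^3\vartheta\,\big[\Omega_1-1+\tfrac45\Omega_2\cos^2\vartheta+\tfrac{24}{35}\Omega_3\cos^4\vartheta\big],\\
\frac P\lambda&=\pi-2\vartheta-\sin2\vartheta+p,&
p&=\tfrac43\sin\vartheta\cos^3\vartheta\,\big[\Omega_1-1-\tfrac45\Omega_3\cos^2\vartheta\big].
\end{aligned} \tag{19}
$$

As a check, $P=\pi\lambda$ at $\vartheta=0$, as proved above.

Finally we eliminate $\vartheta$ in favor of the angle $\theta$ of Eq. (1). To second order, $E/\lambda c_s=\frac43\cos^3\theta+\varepsilon-p\sin\theta-p^2/(8\cos\theta)$, with $\varepsilon$ and $p$ evaluated at $\theta$. This gives

$$
\begin{aligned}
{\cal E}&=\tfrac43\hbar\sigma_0c_s\cos^3\theta\,\big[1+C_1\cos^2\theta+C_2\cos^4\theta+O(\lambda^3\cos^2\theta)\big],\\
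C_1&=\tfrac45\beta_1\lambda+\big(\tfrac{68}{15}\beta_1^2-\tfrac{16}5\beta_2+\tfrac1{10}D\big)\lambda^2,\\
C_2&=\big(\tfrac{24}{35}\beta_2-\tfrac8{105}\beta_1^2-\tfrac2{35}D\big)\lambda^2,\\
c_s^2&=c_0^2\,\big[1-6\beta_1\lambda+12\beta_2\lambda^2+O(\lambda^3)\big].
\end{aligned} \tag{20}
$$

The error is uniform. Indeed, by Eq. (12), $P^{1/3}$ is a smooth odd function of $\pi/2-\vartheta$ with positive derivative. The first bracket in Eq. (20) is therefore smooth in $\lambda$ and $\theta$ and even in $\pi/2-\theta$. It equals one at $\theta=\pi/2$, because $G'(0)=c_s$. This proves (ii).

The first-order terms are those implied by the quintic equation of Ref. [5]. The equations of state of Refs. [6] and [7] have $\beta_1=1/8$ and $1/6$, and so depart from Eq. (20) at first order. The terms in $D$ are the kinetic energy of the changing transverse profile, the analog of the Born-Huang correction in molecules. They are missed by a nonlinear Schrödinger equation that uses only the equation of state, even the exact one.

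*Intermediate coupling.* We now drop the assumption that $\lambda$ is small. Let $g=\lambda^{-1}\int_\perp\phi^4$, which is twice the interaction energy per atom in the background, and let $\bar e=e(\lambda)/\lambda$. Then $\mu=\bar e+g/2$.

By the virial theorem, the trap and kinetic energies per atom are $\bar e/2$ and $(\bar e-g)/2$. A Gaussian trial function and the uncertainty principle thus give

$$
\bar e\le\sqrt{1+\lambda},\qquad g\le\bar e-1/\bar e\le\lambda/\sqrt{1+\lambda}. \tag{21}
$$

We also need the fact that $\rho=\phi^2$ is log-concave in $t=r^2$. Let $v=-\dot\rho/\rho>0$, where a dot denotes $d/dt$. The equation for $\phi$ reads $2t\dot v+2v-tv^2=2\mu-t-2\rho$. Differentiating, we find that $Z=t^2\rho\dot v$ obeys

$$
\dot Z=\tfrac12t\rho R,\qquad R=v^2+2v\rho-1 .
$$

We have $Z(0)=0$, and $R$ decreases wherever $Z<0$. If $Z$ became negative it would do so with $R\le0$, and would then decrease forever. This would make $v$ negative, so $\dot v\ge0$.

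For a log-concave function of one variable, $n\int\rho^n\,dt$ is log-concave in $n$ [18]. Taking $n=1,2,3$ gives $\int_\perp\phi^6\le\frac43\lambda g^2$, or

$$
\|\phi^3-g\phi\|^2\le\lambda g^2/3. \tag{22}
$$

Let $\lambda\le\sqrt3/2$. On the nonradial part of $w$, Eq. (21) gives $h-\mu-g/2\ge2-\bar e-g\ge0$. For the radial part $w_r$, let $\omega$ be the angle between $\phi$ and $\chi_0$. Then $2\sin^2\omega\le\bar e-1-g/2$ and $\langle w_r,hw_r\rangle\ge(3-2\sin^2\omega)\|w_r\|^2$. On this part, therefore, $h-\mu-g/2\ge\Delta=4-2\bar e-g/2$. By Eq. (21),

$$
\frac{2g}{3\Delta}\le b\equiv\frac{4\lambda}{3\,(8\sqrt{1+\lambda}-4-5\lambda)}<1 .
$$

Now let $x=|f|^2$ and $\eta=1-x$, and take $0<k\le1$. In Eq. (3) we use $X^2/2\ge-XY-Y^2/2$ with $X=|u|^2-\phi^2$ and $Y=k\eta\phi^2$. This gives

$$
W\ge\langle w,[h-\mu+(1-k\eta)\phi^2]w\rangle-2k\eta\langle f(\phi^3-g\phi),w_r\rangle+(k-\tfrac12k^2)\lambda g\eta^2 .
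$$

We drop the nonnegative term $(1-k\eta)\phi^2$, minimize over $w_r$ using Eq. (22), and choose $k=1/(1+bx)$. The result is

$$
W\ge\tfrac12g\|w\|^2+\tfrac12\lambda\eta^2\tilde g(x),\qquad\tilde g(x)=g/(1+bx). \tag{23}
$$

Since $\frac12\|w'\|^2+\frac12g\|w\|^2\ge\sqrt g\,|\langle iw,w'\rangle|$, it follows that

$$
E[u]\ge E_1[f]+\sqrt g\,\big|P[u]-P[f\phi]\big|,\qquad E_1=\frac\lambda2\int\big(|f'|^2+\eta^2\tilde g\big)dz .
$$

To bound $E_1$ we complete squares, as in Ref. [9]. Let $x_1=\inf x$ and $c^2=x_1\tilde g(x_1)$, so that $x\tilde g\ge c^2$ along the whole profile. For $x_1>0$ we have $\frac12x\alpha'^2\ge c|\eta\alpha'|-c^2\eta^2/2x$. Therefore $E_1\ge c|P[f\phi]|+\Lambda(c)$, where

$$
\Lambda(c)=\lambda\int_{x_1}^1\frac{1-x}{x}\sqrt{x\tilde g-c^2}\,dx . \tag{24}
$$

For $x_1=0$ the same bound follows by discarding the phase. Since $c\le\sqrt g$, we conclude that $E_L(P)\ge\min_c[\Lambda(c)+cP]$ for $0\le P\le\pi\lambda$, where $0\le c^2\le g/(1+b)$.

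On $[0,1]$ we may replace $\tilde g$ by its minimum $g/(1+b)$. The minimum over $c$ is then the one-dimensional curve (1), with $c_0^2$ replaced by $g/(1+b)$. An upper bound follows from the trial state $f\phi$, with $f$ the one-dimensional soliton of coupling $g$. Hence

$$
\frac1{\sqrt{1+b}}\le\frac{E_L(P)}{\frac43\lambda\sqrt g\,\cos^3\theta}\le1 . \tag{25}
$$

This proves (iii).

At $P=\pi\lambda$ the lower bound can be sharpened. The substitution $\tau=x\tilde g$ gives

$$
-\Lambda'(c)=\lambda c\int\frac{(1-x)(1+bx)\,d\tau}{\tau\sqrt{\tau-c^2}}\le\lambda c\int_{c^2}^\infty\frac{d\tau}{\tau\sqrt{\tau-c^2}}=\pi\lambda ,
$$

so the minimum is at $c=0$. The mean of $x$ with weight $(1-x)/\sqrt x$ is $1/5$. By Jensen's inequality, $b$ may therefore be replaced by $b/5$ in Eq. (25) at this momentum.

Reference [3] places the crossover between its two limits at $\sigma_0a\approx1/4$. There $b=0.202$, and the lower bound is within 9% of the upper bound for all momenta and within 2% at the end of the branch. These bounds cover all three-dimensional states, including those with vortices. The upper bound holds at every coupling, and with Eq. (21) it shows that Eq. (1) overestimates the energy by at least the factor $(1+\lambda)^{1/4}$.

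Our results have definite limits. They concern the Gross-Pitaevskii theory and omit quantum fluctuations. We have not computed $\lambda_0$ or the constant in the error term of Eq. (20), so only Eq. (25) comes with an explicit range. We have not determined the dispersion relation at strong coupling. Some restriction on the coupling is to be expected in (i), since the numerical work of Ref. [4] finds a solitonic vortex below the soliton for $\sigma_0a\gtrsim1.5$.

In summary, at weak coupling the Lieb mode of the three-dimensional trapped condensate is a single branch of axisymmetric solitary waves, each the unique lowest state at its momentum. The branch starts with the velocity of sound and ends at ${\cal P}=\pi\hbar\sigma_0$ with zero group velocity. Its dispersion relation is given through second order in $\sigma_0a$ by Eq. (20), and the lowest energy is bounded on both sides by Eq. (25) up to $\sigma_0a=\sqrt3/4$.

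---

[1] E. H. Lieb, Phys. Rev. **130**, 1616 (1963).

[2] T. Tsuzuki, J. Low Temp. Phys. **4**, 441 (1971); P. P. Kulish, S. V. Manakov, and L. D. Faddeev, Theor. Math. Phys. **28**, 615 (1976).

[3] A. D. Jackson and G. M. Kavoulakis, arXiv:cond-mat/0202178.

[4] S. Komineas and N. Papanicolaou, arXiv:cond-mat/0202182; Phys. Rev. A **68**, 043617 (2003); A. Muñoz Mateo and J. Brand, arXiv:1510.01465.

[5] A. E. Muryshev, G. V. Shlyapnikov, W. Ertmer, K. Sengstock, and M. Lewenstein, Phys. Rev. Lett. **89**, 110401 (2002).

[6] L. Salasnich, A. Parola, and L. Reatto, Phys. Rev. A **65**, 043614 (2002).

[7] A. Muñoz Mateo and V. Delgado, Phys. Rev. A **77**, 013617 (2008).

[8] A. M. Kamchatnov and V. S. Shchesnovich, Phys. Rev. A **70**, 023604 (2004).

[9] F. Béthuel, P. Gravejat, and J.-C. Saut, arXiv:0902.3804; F. Béthuel, P. Gravejat, J.-C. Saut, and D. Smets, Indiana Univ. Math. J. **57**, 2611 (2008).

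[10] A. de Laire, P. Gravejat, and D. Smets, arXiv:2202.09411 and arXiv:2307.06015; M. Mariş and A. Mur, arXiv:2404.11772.

[11] P. Gravejat and S. Parmeshwar, arXiv:2612.07776.

[12] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[13] K. Kirchgässner, J. Differential Equations **45**, 113 (1982).

[14] H. Brezis, Appl. Math. Optim. **12**, 271 (1984).

[15] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, London, 2011), Chap. 2.

[16] G. W. Schwarz, Topology **14**, 63 (1975); for finite differentiability, M. Rumberger, Math. Z. **229**, 675 (1998).

[17] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[18] M. Fradelizi, M. Madiman, and L. Wang, in *High Dimensional Probability VII* (Birkhäuser, 2016), p. 45.
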